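\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{set}[thm]{Set-up}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}

\begin{document}

\title{Linear powers of vertex cover ideals of balanced hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cohen--Macaulay bipartite graphs were classified by Herzog and Hibi, and the Cohen--Macaulay simplicial trees by Faridi. In both cases all powers of the vertex cover ideal have linear resolutions; for trees this is due to Bijender, Kumar and Kumar. We extend these results to all balanced hypergraphs. We characterize the Cohen--Macaulay property and each Serre condition $(S_p)$ by a condition on pairs of edges. We prove that all powers of the cover ideal have linear resolutions exactly in the Cohen--Macaulay case, and that all high powers have linear resolutions exactly when $(S_2)$ holds.
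\end{abstract}
\maketitle

\section{Introduction}

Squarefree monomial ideals turn homological questions into questions about finite set systems. Let $\cH$ be a simple hypergraph whose vertices are the variables of a polynomial ring $S$ over a field $\KK$. Its \emph{edge ideal} $I(\cH)$ is generated by the products of the vertices in the edges. Its \emph{vertex cover ideal} is the Alexander dual $J(\cH)=\bigcap_{E\in\cH}\wp_E$, where $\wp_E$ is generated by the vertices of $E$. By a theorem of Eagon and Reiner \cite{ER}, $J(\cH)$ has a linear resolution if and only if $S/I(\cH)$ is Cohen--Macaulay.

A central problem is to decide when linearity passes from an ideal to its powers. It always does for monomial ideals generated in degree two, by Herzog, Hibi and Zheng \cite{HHZ}. The examples of Terai and Sturmfels show that it can fail in degree three \cite{Conca,Sturmfels}. For cover ideals, whose generators have arbitrary degree, the problem has been studied one family at a time; see the survey of H\`a and Van Tuyl \cite{HV}.

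Two families are well understood. Herzog and Hibi \cite{HH} showed that the Cohen--Macaulay bipartite graphs come from partially ordered sets, and that all powers of their cover ideals have linear resolutions. For bipartite graphs, $(S_2)$ already implies the Cohen--Macaulay property \cite{HYZ}; further results on the powers are in \cite{Fakhari,SS}. Faridi \cite{Faridi} showed that the Cohen--Macaulay simplicial trees are the grafted ones. Bijender, Kumar and Kumar \cite{BKK} proved that all powers of the cover ideal of a simplicial tree are componentwise linear. They deduced that, for a tree, one power has a linear resolution if and only if every power does.

Both families consist of \emph{balanced} hypergraphs, that is, hypergraphs without special cycles of odd length. Morey, Reyes and Villarreal \cite{MRV} characterized unmixedness for hypergraphs with a perfect matching of K\"onig type, which covers the balanced case. They proved shellability when the edges meet each member of the matching in a chain of sets. As far as we know, neither the Cohen--Macaulay balanced hypergraphs nor those with linear powers have been determined. In this article we solve both problems.

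A \emph{perfect matching} of $\cH$ is a partition of the vertex set into edges, which we call \emph{blocks}. Two edges $E,F$ \emph{clash} on a block $X$ if neither of $E\cap X$ and $F\cap X$ contains the other. For $p\ge1$, consider the following condition on a perfect matching.
\begin{quote}
$(C_p)$\quad If edges $E,F$ clash on each of the blocks $Y_1,\dots,Y_t$, where $1\le t\le p$, then
\[
(E\cap F)\cup\bigl((E\cup F)\setminus(Y_1\cup\dots\cup Y_t)\bigr)
\]
contains an edge.
\end{quote}
The \emph{rank} of $\cH$ is the largest size of an edge.

\begin{thm}\label{T1}
Let $\cH$ be a balanced hypergraph of rank $r\ge2$. The following are equivalent.
\begin{enumerate}[(i)]
\item $J(\cH)$ has a linear resolution.
\item $J(\cH)^k$ has a linear resolution for all $k\ge1$.
\item $S/I(\cH)$ is Cohen--Macaulay.
\item $S/I(\cH)$ satisfies $(S_r)$.
\item $\cH$ has a perfect matching satisfying $(C_r)$.
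\end{enumerate}
\end{thm}

In particular, none of these properties depends on $\KK$. Unlike for trees and bipartite graphs, a power of $J(\cH)$ can have a linear resolution when $J(\cH)$ does not. Our second result says exactly when this happens. It is an analogue, in arbitrary degree, of the conjecture of Nevo and Peeva on high powers of edge ideals of graphs \cite{NP,Ha}.

\begin{thm}\label{T2}
Let $\cH$ be a balanced hypergraph of rank $r\ge2$. The following are equivalent.
\begin{enumerate}[(i)]
\item $J(\cH)^k$ has a linear resolution for some $k\ge1$.
\item $J(\cH)^k$ has a linear resolution for all $k\ge r-1$.
\item $J(\cH)$ is linearly presented.
\item $S/I(\cH)$ satisfies $(S_2)$.
\item $\cH$ has a perfect matching satisfying $(C_2)$.
\end{enumerate}
\end{thm}

The two theorems are the extreme cases of the following statement. The growth it gives for the linear part of the resolution is the one conjectured for $\mathfrak m$-primary ideals by Eisenbud, Huneke and Ulrich \cite{EHU}.

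\begin{thm}\label{T3}
Let $\cH$ be a balanced hypergraph of rank $r$, and let $p\ge2$. Then $S/I(\cH)$ satisfies $(S_p)$ if and only if $\cH$ has a perfect matching satisfying $(C_p)$. In that case $J(\cH)^k$ is linear for $k(p-1)$ steps for every $k\ge1$, and it has a linear resolution whenever $k(p-1)\ge r-1$.
\end{thm}

The proof shows that the edges of an unmixed balanced hypergraph cut out a simplicial forest on each block. The result of \cite{BKK} therefore applies to one block at a time. We assemble the blocks by resolving the Koszul homology of each block as a representation of a finite poset.

Two natural extensions of Theorem~\ref{T1} are false. One cannot replace ``linear'' by ``componentwise linear'', and one cannot replace ``balanced'' by the equality of ordinary and symbolic powers. See Examples~\ref{E-cwl} and~\ref{E-ntf}.

\section{Preliminaries}

All hypergraphs are simple, so no edge contains another. Edges are nonempty, and every vertex lies in an edge. We write $V$ for the vertex set and $S=\KK[V]$. For $a\in\NN^V$ and $U\subset V$, we write $x^a$ for the corresponding monomial, $a(U)=\sum_{v\in U}a_v$ and $|a|=a(V)$. Vectors indexed by a subset of $V$ are extended by zero.

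\begin{defn}
Let $\cT$ be a finite family of sets.
\begin{enumerate}[(a)]
\item A \emph{special cycle} of length $m\ge3$ consists of distinct vertices $v_1,\dots,v_m$ and members $E_1,\dots,E_m$ of $\cT$ with $E_i\cap\{v_1,\dots,v_m\}=\{v_{i-1},v_i\}$, where $v_0=v_m$. A special cycle of length three is a \emph{triangle}.
\item A hypergraph is \emph{balanced} if it has no special cycle of odd length.
\item A \emph{cover} is a set of vertices meeting every edge. A hypergraph is \emph{unmixed} if all its minimal covers have the same size.
\end{enumerate}
\end{defn}

\begin{rmk}\label{R-bal}
We use three known facts about special cycles.
\begin{enumerate}[(a)]
\item In a balanced hypergraph, the least size of a cover equals the largest number of pairwise disjoint edges \cite{BL}.
\item If $\cH$ is balanced, then $J(\cH)^k=\bigcap_{E\in\cH}\wp_E^k$ for all $k$ \cite{FHO,HHTZ}. Thus $x^a\in J(\cH)^k$ if and only if $a(E)\ge k$ for every edge $E$.
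\item A simplicial complex is a forest if and only if its facets have no special cycle, and every forest has a good leaf \cite[Section 3]{HHTZ}. Hence a nonempty family $\cT$ without special cycles has a member $F$ such that the sets $F\cap T$, $T\in\cT$, form a chain. If some members of $\cT$ contain others, first add a new private vertex to each member.
\end{enumerate}
\end{rmk}

\begin{defn}
Let $I$ be a monomial ideal.
\begin{enumerate}[(a)]
\item $I$ is \emph{linear for $q$ steps} if it is generated in one degree $e$ and $\Tor_i(I,\KK)$ is concentrated in degree $e+i$ for all $i\le q$. It is \emph{linearly presented} if this holds for $q=1$, and it has a \emph{linear resolution} if this holds for all $q$.
\item $I$ is \emph{componentwise linear} if, for each $j$, the ideal $I_{\langle j\rangle}$ generated by its elements of degree $j$ is zero or has a linear resolution.
\item $I$ has \emph{linear quotients} if its minimal generators can be ordered so that every ideal $(u_1,\dots,u_{i-1}):u_i$ is generated by variables.
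\end{enumerate}
\end{defn}

\begin{rmk}\label{R-hom}
The following facts about resolutions are standard.
\begin{enumerate}[(a)]
\item For $p\ge2$, the ring $S/I(\cH)$ satisfies $(S_p)$ if and only if $J(\cH)$ is linear for $p-1$ steps \cite[Corollary 3.7]{Yanagawa}.
\item An ideal with linear quotients is componentwise linear \cite[Theorem 8.2.15]{HBook}.
\item For a monomial $m$, let $I_{\le m}$ be generated by the minimal generators of $I$ that divide $m$. Then the multigraded Betti numbers satisfy $\beta_{i,b}(I_{\le m})\le\beta_{i,b}(I)$, with equality when $x^b$ divides $m$ \cite[Lemma 4.4]{Dirac}.
\item Let $I$ be linearly presented, and let $u,u'$ be minimal generators dividing a monomial $m$. Then $u$ and $u'$ are joined by a sequence of minimal generators dividing $m$, each obtained from the previous one by exchanging one variable for another \cite{BHZ}.
\item The Betti number $\beta_i$ of $J(\cH)$ in multidegree $(1,\dots,1)$ is the dimension of $\widetilde H_{i-1}$ of the complex of sets containing no edge \cite[Theorem 1.34]{MS}.
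\end{enumerate}
\end{rmk}

The next lemma is the main theorem of \cite{BKK}, in the form that we need. We include a proof because our families may be disconnected and may contain nested sets. We put $\wp^t=(1)$ for $t\le0$.

\begin{lem}\label{L-BKK}
Let $\cT$ be a family of nonempty subsets of $X$ without special cycles, and let $t_T$ be integers. Then $I=\bigcap_{T\in\cT}\wp_T^{t_T}\subset\KK[X]$ has linear quotients.
\end{lem}

\begin{proof}
We may assume that $\cT\neq\emptyset$ and that all $t_T$ are positive, and we use induction on $|X|+\sum t_T$. Take $F$ as in Remark~\ref{R-bal}(c), and take $x$ in the smallest nonempty set $F\cap T$. Then every member of $\cT$ that meets $F$ contains $x$.

The ideal $I:x$ has the same form as $I$, and so does $I_0=I\cap\KK[X\setminus x]$ unless it is zero. By induction both have linear quotients. A monomial $u\in I_0$ is divisible by some $y\in F\setminus x$, and then $xu/y\in I$. So $u$ lies in $I:x$ but is not a minimal generator of it.

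It follows that the minimal generators of $I$ are those of $x(I:x)$ together with those of $I_0$. Moreover, $x(I:x):u=(x)$ for every monomial $u\in I_0$. Listing the generators of $x(I:x)$ before those of $I_0$ gives linear quotients.
\end{proof}

\section{Powers of the vertex cover ideal of a balanced hypergraph}

Throughout this section, $\cH$ is a balanced hypergraph of rank $r$ and $J=J(\cH)$. Most of the work goes into the following theorem, which we reach through a series of lemmas.

\begin{thm}\label{T-main}
Suppose that $\cH$ has a perfect matching satisfying $(C_p)$, where $p\ge2$. Then $J^k$ is linear for $k(p-1)$ steps. If $k(p-1)\ge r-1$, then $J^k$ has a linear resolution.
\end{thm}

We begin with the combinatorics of clashing edges.

\begin{lem}\label{L-clash}
If $E,F$ clash on a block $X$ of a perfect matching, then $E\cap F\subset X$. Consequently, if they clash on a second block, then they are disjoint. Also, a block on which they do not clash meets at most one of them.
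\end{lem}

\begin{proof}
Take $x\in(E\setminus F)\cap X$ and $x'\in(F\setminus E)\cap X$. A vertex of $(E\cap F)\setminus X$ would form, with $x$ and $x'$, a triangle with edges $X,E,F$. The other two assertions follow at once.
\end{proof}

The next lemma sharpens, for balanced hypergraphs, the description of unmixedness in \cite{MRV}.

\begin{lem}\label{L-unmixed}
\begin{enumerate}[(a)]
\item If a perfect matching satisfies $(C_1)$, then every minimal cover meets each block in exactly one vertex.
\item If $\cH$ is unmixed, then every largest family of pairwise disjoint edges is a perfect matching satisfying $(C_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that a minimal cover $C$ contains distinct vertices $x,x'$ of a block $X$. By minimality there are edges with $E\cap C=\{x\}$ and $F\cap C=\{x'\}$. They clash on $X$. The set $(E\cap F)\cup((E\cup F)\setminus X)$ misses $C$, so it contains no edge. This contradicts $(C_1)$.

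(b) Let $X_1,\dots,X_d$ be such a family. By Remark~\ref{R-bal}(a), every minimal cover has $d$ vertices, and hence consists of one vertex from each $X_i$. If $v$ lies in an edge $E$, then $(V\setminus E)\cup\{v\}$ is a cover, and every cover inside it contains $v$. So every vertex lies in a minimal cover, and the $X_i$ partition $V$.

Let $E,F$ clash on a block $X$. Take $x\in(E\setminus F)\cap X$ and $x'\in(F\setminus E)\cap X$, and put $U=(E\cup F)\setminus\{x,x'\}$. A cover disjoint from $U$ contains both $x$ and $x'$, so no minimal cover is disjoint from $U$. Hence $U$ contains an edge $D$.

Suppose that $D$ has a vertex in $(E\setminus F)\cap X$. Since $x'\notin D$, the edges $D,F$ clash on $X$, and so $D\cap F\subset X$. As $D\not\subset E$, the edge $D$ has a vertex in $F\setminus E$, and this vertex lies in $X$. Since $x\notin D$, the edges $D,E$ also clash on $X$, and so $D\cap E\subset X$. Thus $D\subsetneq X$, which is impossible. By symmetry we get $D\cap X\subset E\cap F$, which proves $(C_1)$.
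\end{proof}

\begin{set}\label{S1}
From here through Lemma~\ref{L-induction}, we fix a perfect matching $X_1,\dots,X_d$ satisfying $(C_1)$. By Lemma~\ref{L-unmixed}, $J$ is generated in degree $d$. The \emph{traces} on a block $X$ are the nonempty sets $E\cap X$, where $E$ is an edge.

If $E,F$ clash on $X$, a \emph{resolvent} of $E,F$ at $X$ is an edge contained in $(E\cap F)\cup((E\cup F)\setminus X)$. Resolvents exist by $(C_1)$. We write $W_X(E,F)$ for the set of vertices of $E\setminus X$ that lie in some resolvent of $E,F$ at $X$.
\end{set}

\begin{lem}\label{L-res}
Let $X$ be a block.
\begin{enumerate}[(a)]
\item A resolvent $D$ of $E,F$ at $X$ meets both $E\setminus X$ and $F\setminus X$, and $D\cap X=E\cap F$.
\item Let $E_1,E_2,E_3$ be edges, each having a vertex $x_i\in X$ that lies in neither of the other two. Then $W_X(E_1,E_2)\cap W_X(E_1,E_3)=\emptyset$.
\end{enumerate}
\end{lem}

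\begin{proof}
(a) The edge $D$ differs from $E$ and $F$, so it is contained in neither. Hence it has vertices $o\in E\setminus X$ and $o'\in F\setminus X$. By Lemma~\ref{L-clash}, $o\notin F$ and $o'\notin E$. A vertex of $(E\cap F)\setminus D$ would form, with $o$ and $o'$, a triangle with edges $D,E,F$.

(b) The three edges clash pairwise on $X$, so the sets $E_i\setminus X$ are pairwise disjoint. For $i=2,3$, let $D_i$ be a resolvent of $E_1,E_i$, and suppose that $o\in E_1\setminus X$ lies in both $D_2$ and $D_3$. By (a), we can pick $o_i\in D_i\cap(E_i\setminus X)$, and $D_i$ contains neither $x_2$ nor $x_3$. Then
\[
x_2,\ E_2,\ o_2,\ D_2,\ o,\ D_3,\ o_3,\ E_3,\ x_3,\ X
\]
is a special cycle of length five, a contradiction.
\end{proof}

The next lemma is what brings simplicial forests into the picture.

\begin{lem}\label{L-forest}
The traces on a block $X$ have no special cycle.
\end{lem}

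\begin{proof}
A special cycle of traces gives a special cycle $v_1,\dots,v_m$, $E_1,\dots,E_m$ of $\cH$ with all $v_i\in X$. Its length is even, so $m\ge4$. The $E_i$ clash pairwise on $X$, so the sets $O_i=E_i\setminus X$ are pairwise disjoint. All resolvents below are taken at $X$.

Let $D$ be a resolvent of $E_1,E_2$. Then $D\setminus X\subset O_1\cup O_2$, and $v_1$ is the only $v_i$ in $D$. So $D$ clashes with $E_3$. Let $D'$ be a resolvent of $D,E_3$. It contains none of the $v_i$, and it has a vertex $o_3\in O_3$. A vertex of $D'\cap O_2$ would form, with $v_2$ and $o_3$, a triangle with edges $D',E_2,E_3$. Hence $D'\setminus X\subset O_1\cup O_3$, and $D'$ has a vertex $o_1\in D\cap O_1$.

In the same way, a resolvent $D''$ of $D,E_m$ contains none of the $v_i$ and satisfies $D''\setminus X\subset O_2\cup O_m$. It has vertices $o_2\in D\cap O_2$ and $o_m\in O_m$. Now
\[
o_1,\ D',\ o_3,\ E_3,\ v_3,\ E_4,\ \dots,\ v_{m-1},\ E_m,\ o_m,\ D'',\ o_2,\ D
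\]
is a special cycle of odd length $m+1$, a contradiction.
\end{proof}

\begin{defn}
For edges $E,F$, let $\cY(E,F)$ be the set of blocks on which they clash. The pair $E,F$ is \emph{obstructed} if $\cY(E,F)\ne\emptyset$ and
\[
(E\cap F)\cup\Bigl((E\cup F)\setminus\bigcup_{Y\in\cY(E,F)}Y\Bigr)
\]
contains no edge.
\end{defn}

By $(C_1)$, an obstructed pair clashes on at least two blocks, so its two edges are disjoint. For an edge $D\subset E\cup F$ other than $E$ and $F$, let $\kappa(D)$ be the set of blocks in $\cY(E,F)$ that meet $D$. This set is nonempty. The \emph{order} of the obstructed pair is the number of inclusion-minimal sets among the $\kappa(D)$.

\begin{lem}\label{L-obs}
Let $E,F$ be an obstructed pair of order $n$. Choose edges $D_1,\dots,D_n$ giving the $n$ minimal sets $\kappa(D)$.
\begin{enumerate}[(a)]
\item If $D\subset E\cup F$ is an edge other than $E,F$, and $Y\in\kappa(D)$, then $D\cap Y=(E\cup F)\cap Y$.
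\item The edges $D_i$ are pairwise disjoint, the sets $\kappa(D_i)$ are pairwise disjoint, and $n\ge2$.
\end{enumerate}
Moreover, $(C_p)$ holds if and only if every obstructed pair has order greater than $p$.
\end{lem}

\begin{proof}
(a) Both $E\cap Y$ and $F\cap Y$ are nonempty. By symmetry, it suffices to show that if $D$ meets $E\cap Y$, then $D\supset F\cap Y$. Suppose not. Then $D,F$ clash on $Y$, so $D\cap F\subset Y$ and $D\setminus Y\subset E$. Also $D\cap F\neq\emptyset$, because $D\not\subset E$.

Let $D'$ be a resolvent of $D,F$ at $Y$. By Lemma~\ref{L-res}(a), $D'\cap Y$ is a nonempty subset of $F$, and $D'$ meets $D\setminus Y\subset E$. So $D'$ and $E$ clash on $Y$ and share a vertex outside $Y$. This contradicts Lemma~\ref{L-clash}.

(b) For $i\ne j$, choose $Y\in\kappa(D_i)\setminus\kappa(D_j)$ and $Y'\in\kappa(D_j)\setminus\kappa(D_i)$. Suppose that $D_i$ and $D_j$ share a vertex $v$, say $v\in E$. By (a), $v$ together with a vertex of $F\cap Y$ and a vertex of $F\cap Y'$ forms a triangle with edges $D_i,F,D_j$. So the $D_i$ are pairwise disjoint, and by (a) so are the $\kappa(D_i)$. For each $Y\in\cY(E,F)$, a resolvent $D$ at $Y$ has $Y\notin\kappa(D)$. Hence $n\geq2$.

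For the last assertion, note that a pair which is not obstructed never violates $(C_p)$. For an obstructed pair, removing a nonempty set of blocks of $\cY(E,F)$ from $E\cup F$ destroys all edges exactly when that set meets every $\kappa(D_i)$. The least size of such a set is $n$.
\end{proof}

\begin{exmp}\label{E-K}
\begin{enumerate}[(a)]
\item Let $\cH$ be a bipartite graph with perfect matching $\{x_i,y_i\}$, where the $x_i$ lie on one side. Write $i\preceq j$ if $\{x_i,y_j\}$ is an edge. Then $(C_1)$ says that $\preceq$ is transitive, and $(C_2)$ says that it is a partial order. This is the criterion of \cite{HH}.
\item A clash and a resolvent produce a special cycle of length four. So in an unmixed simplicial forest no edges clash, and $(C_p)$ holds for all $p$.
\item For $n\ge2$, let $\cK_n$ have the blocks $\{e_i,f_i\}$, $1\le i\le n$, and the two further edges $E=\{e_1,\dots,e_n\}$ and $F=\{f_1,\dots,f_n\}$. Every special cycle alternates between blocks and the edges $E,F$, so $\cK_n$ is balanced. The pair $E,F$ is obstructed of order $n$. The minimal covers are the vertices of an $n$-cube with two opposite vertices removed. This is one of the symmetric configurations excluded in Lawrence's theory of lopsided sets \cite{Lawrence}.
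\item In $\cK_n$, replace $E$ by $E\cup\{u\}$ and $F$ by $F\cup\{v\}$. Add the edge $\{u,v\}$ and the blocks $\{u,u'\}$ and $\{v,v'\}$. The result is balanced and has a clashing pair, but it has no obstructed pair. It is neither a graph nor a forest, and Theorem~\ref{T1} applies to it.
\end{enumerate}
\end{exmp}

The hypergraphs $\cK_n$ turn out to be the only source of nonlinear syzygies that we need to consider.

\begin{lem}\label{L-nec}
Suppose that there is an obstructed pair of order $n$. Then $J$ is not linear for $n-1$ steps. If $n=2$, then no power of $J$ is linearly presented.
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{L-obs}. Choose $Y_i\in\kappa(D_i)$, $e_i\in E\cap Y_i$ and $f_i\in F\cap Y_i$. Put $U=\{e_1,f_1,\dots,e_n,f_n\}$ and $\sigma=(E\cup F)\setminus U$. Let $J_1$ be generated by the minimal covers that avoid $\sigma$. Such a cover meets $D_i\setminus\sigma=\{e_i,f_i\}$ for each $i$. By Lemma~\ref{L-unmixed}, it therefore has exactly $d-n$ vertices outside $U$.

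A set $U'\subset U$ gives a cover $U'\cup(V\setminus(E\cup F))$ exactly when $U'$ meets every edge contained in $E\cup F$. By Lemma~\ref{L-obs}, each such edge other than $E,F$ contains some $\{e_i,f_i\}$. So setting the variables outside $U$ equal to $1$ turns $J_1$ into $J(\cK_n)$.

The same substitution turns the minimal resolution of $J_1^k$ into a free resolution of $J(\cK_n)^k$. Each multidegree in the former is a multiple of a generator, so it has degree at least $k(d-n)$ outside $U$. Together with Remark~\ref{R-hom}(c), this gives the implication
\[
\Tor_i(J(\cK_n)^k,\KK)_j\neq0\quad\Longrightarrow\quad \Tor_i(J^k,\KK)_{j'}\ne0\ \text{ for some } j'\ge j+k(d-n).
\]
It therefore suffices to prove both assertions for $\cK_n$.

The sets containing no edge of $\cK_n$ form the boundary of an $n$-dimensional cross-polytope with two opposite facets removed. This complex is homotopy equivalent to a sphere of dimension $n-2$. By Remark~\ref{R-hom}(e), $\Tor_{n-1}(J(\cK_n),\KK)$ is nonzero in degree $2n>n+(n-1)$. Finally, $J(\cK_2)^k=(e_1f_2,e_2f_1)^k$ has a minimal first syzygy of degree $2k+2$.
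\end{proof}

We now turn to the powers. We remove the blocks one at a time, and the next set-up describes the ideals that arise.

\begin{set}\label{S2}
Assume $(C_p)$ for some $p\ge2$. Fix $k\ge1$ and put $N=k(p-1)$. For a block $X$, let $\Sigma_X=\{g\in\NN^X:|g|=k\}$. For a nonempty set $G\subset\Sigma_X$ and $U\subset V$, put
\[
\mu_G(U)=\min_{g\in G}g(U).
\]
We call $G$ \emph{thin} if
\[
\mu_G(T\cup T')\le\mu_G(T)+\mu_G(T')+1
\]
for all disjoint traces $T,T'$ on $X$. If $G$ has one element, then $\mu_G$ is additive, so $G$ is thin.

Let $0\le s\le d$ and $S_s=\KK[X_1\cup\dots\cup X_s]$. Given thin sets $G_j\subset\Sigma_{X_j}$ for $j>s$, let $A=A(G_{s+1},\dots,G_d)$ be the ideal of $S_s$ spanned by the monomials $u$ such that
\[
u\,x^{g_{s+1}}\cdots x^{g_d}\in J^k\quad\text{for all choices of } g_j\in G_j.
\]
By Remark~\ref{R-bal}(b),
\begin{equation}\label{eqA}
x^b\in A\iff b(E)+\sum_{j>s}\mu_{G_j}(E)\ge k\ \text{ for every edge }E.
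\end{equation}
For $s=d$ we have $A=J^k$. Let $\ell$ be the number of indices $j>s$ with $|G_j|>1$. If $s\ge1$ and $w$ is a monomial of $S_{s-1}$, the \emph{fibre} of $A$ over $w$ is the ideal
\[
A_w=\{f\in\KK[X_s]:fw\in A\}.
\]
\end{set}

\begin{lem}\label{L-fibre}
Suppose that $s\ge1$ and $N\ge\min\{\ell,r-1\}$. Then every nonzero fibre $A_w$ is generated in degree $k$.
\end{lem}

\begin{proof}
Put $X=X_s$ and $W(E,F)=W_X(E,F)$. Let $x^a$ be a minimal generator of $A_w$, and write $x^aw=x^b$. For $U\subset V$, define
\[
\psi(U)=b(U)+\sum_{j>s}\mu_{G_j}(U).
\]
The function $\psi$ is nonnegative, and $\psi(U\cup U')\ge\psi(U)+\psi(U')$ for disjoint sets $U,U'$. In particular it is monotone. Equality holds if no block meets both $U$ and $U'$. By \eqref{eqA}, $\psi(E)\ge k$ for every edge $E$. Taking $E=X$ gives $|a|\ge k$.

We claim that if $E,F$ clash on $X$, then
\begin{equation}\label{eqB}
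a(E\cap F)+\psi(W(E,F))+\psi(W(F,E))\ge k.
\end{equation}
Suppose first that the pair is not obstructed. Then it has a resolvent $D$ at $X$ that meets no other block of $\cY(E,F)$. By Lemma~\ref{L-clash}, no block other than $X$ meets both $D\cap E$ and $D\cap F$. Hence
\[
k\le\psi(D)=a(E\cap F)+\psi((D\cap E)\setminus X)+\psi((D\cap F)\setminus X),
\]
and \eqref{eqB} follows.

Now suppose that the pair is obstructed. Its order is greater than $p$. So at least $p$ of the edges $D_i$ of Lemma~\ref{L-obs} avoid $X$, say $D_1,\dots,D_p$. They are pairwise disjoint resolvents at $X$. The blocks that meet both $D_i\cap E$ and $D_i\cap F$ are those in $\kappa(D_i)$. On such a block, $D_i$ is the disjoint union of the traces of $E$ and $F$. Let $\ell_i$ be the number of blocks $X_j\in\kappa(D_i)$ with $j>s$ and $|G_j|>1$. Thinness gives
\[
\psi(D_i\cap E)+\psi(D_i\cap F)\ge\psi(D_i)-\ell_i\ge k-\ell_i.
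\]
The sets $\kappa(D_i)$ are disjoint subsets of $\cY(E,F)\setminus\{X\}$, which has at most $r-1$ members. Hence $\ell_1+\dots+\ell_p\le\min\{\ell,r-1\}\le N$. Summing over $i$, we find that the left side of \eqref{eqB} is at least $pk-N=k$. This proves the claim.

Since $x^a$ is a minimal generator, every vertex of $\supp a$ lies in an edge $E$ with $\psi(E)=k$. Choose a minimal family $E_1,\dots,E_t$ of such edges covering $\supp a$. Each $E_i$ has a vertex of $\supp a$ that lies in no other member of the family. So the $E_i$ clash pairwise on $X$. Note also that
\begin{equation}\label{eqC}
a(E_i)=k-\psi(E_i\setminus X).
\end{equation}
If $t=1$, then $|a|=a(E_1)\le k$. If $t=2$, then \eqref{eqB} and \eqref{eqC} give
\[
|a|=a(E_1)+a(E_2)-a(E_1\cap E_2)\le 2k-k=k.
\]
Suppose that $t\ge3$, and add the inequalities \eqref{eqB} for the three pairs among $E_1,E_2,E_3$. By Lemma~\ref{L-res}(b), the two sets $W(E_i,E_j)$ with a given $i$ are disjoint subsets of $E_i\setminus X$. Therefore
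\[
3k\le\sum_{1\le i<j\le3}a(E_i\cap E_j)+\sum_{i=1}^3\psi(E_i\setminus X).
\]
By \eqref{eqC}, this says that $\sum_i a(E_i)\le\sum_{i<j}a(E_i\cap E_j)$. A vertex $v$ lying in $h\le3$ of the three edges contributes $ha_v$ to the left side and $\binom h2a_v$ to the right side. We have $\binom h2\le h$, with strict inequality for $h=1$. Some vertex of $\supp a$ has $h=1$, so this is a contradiction. Hence $|a|=k$.
\end{proof}

Next we describe how the syzygies of the fibres vary. Fix a block $X$. Let $\cL$ consist of the empty set and all sets of the form
\[
\{g\in\Sigma_X: g(T)\ge t_T\text{ for every trace }T\text{ on }X\},\qquad t_T\in\mathbb Z.
\]
This is a finite poset under inclusion, and it is closed under intersection. For $Z\in\cL$, let $\langle Z\rangle\subset\KK[X]$ be the ideal generated by the monomials $x^g$, $g\in Z$. A nonzero $\langle Z\rangle$ has the form $(\bigcap_T\wp_T^{t_T})_{\langle k\rangle}$. By Lemmas~\ref{L-forest} and~\ref{L-BKK}, it has a linear resolution.

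A \emph{representation} of $\cL$ is a covariant functor from $\cL$ to finite-dimensional $\KK$-vector spaces. The indecomposable projective representations are the $P_G$, $G\in\cL$, where $P_G(Z)=\KK$ if $G\subset Z$ and $P_G(Z)=0$ otherwise. Since $\cL$ is a finite poset, every representation has a finite minimal projective resolution. For $q\ge0$, define a representation by
\[
\Phi_q(Z)=\Tor_q^{\KK[X]}(\langle Z\rangle,\KK).
\]
This space is concentrated in degree $k+q$.

\begin{lem}\label{L-thin}
If $P_G$ occurs in the minimal projective resolution of $\Phi_q$, then $G$ is nonempty and thin.
\end{lem}

\begin{proof}
Let $Q_\bullet$ be this resolution, and let $\cL_G=\{Z\in\cL:Z\subset G\}$. Restriction to $\cL_G$ is exact. It keeps the summands $P_{G'}$ with $G'\subset G$ and kills the others. So it takes $Q_\bullet$ to the minimal projective resolution of the restriction of $\Phi_q$. It therefore suffices, when $G$ is empty or not thin, to find some projective resolution of this restriction that does not involve $P_G$. For $G=\emptyset$ this is clear, since $\Phi_q(\emptyset)=0$.

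Let $G$ be nonempty and not thin. Choose disjoint traces $T,T'$ with $\mu_G(T\cup T')\ge\mu_G(T)+\mu_G(T')+2$, and put
\[
G^+=\{g\in G:g(T)>\mu_G(T)\},\qquad G^-=\{g\in G:g(T')>\mu_G(T')\},\qquad G^0=G^+\cap G^-.
\]
These are proper subsets of $G$, and they belong to $\cL$. If $g\in G\setminus G^+$, then $g(T')\ge\mu_G(T')+2$. Hence $G^-$ contains $g$, and it also contains every element of $G$ obtained from $g$ by one exchange of variables. In particular, $G=G^+\cup G^-$.

Let $Z\in\cL_G$. Then $\langle Z\cap G^+\rangle+\langle Z\cap G^-\rangle=\langle Z\rangle$. We claim that
\[
\langle Z\cap G^+\rangle\cap\langle Z\cap G^-\rangle=\langle Z\cap G^0\rangle.
\]
Let $m$ be a monomial in the left side. By Remark~\ref{R-hom}(d), there is a sequence of exchanges in $Z$, through divisors of $m$, that starts in $G^-$ and ends in $G^+$. Its first term in $G^+$ also lies in $G^-$, by the previous paragraph. This proves the claim.

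We obtain a short exact sequence of modules whose nonzero terms are generated in degree $k$ and have linear resolutions. The connecting maps on $\Tor$ vanish for degree reasons. So on $\cL_G$ there is an exact sequence of representations
\[
0\to\Phi_q(-\cap G^0)\to\Phi_q(-\cap G^+)\oplus\Phi_q(-\cap G^-)\to\Phi_q\to0.
\]
For $G'\in\{G^0,G^+,G^-\}$, the complex $Q_\bullet(-\cap G')$ is a projective resolution of $\Phi_q(-\cap G')$. It involves only summands $P_{G''}$ with $G''\subset G'$. A mapping cone now gives a projective resolution of $\Phi_q$ on $\cL_G$ that does not involve $P_G$.
\end{proof}

\begin{lem}\label{L-induction}
In Set-up~\ref{S2}, let $i\ge0$, and suppose that $N\ge r-1$ or $i+\ell\le N$. Then $\Tor_i^{S_s}(A,\KK)$ vanishes in degrees greater than $ks+i$.
\end{lem}

\begin{proof}
We use induction on $s$. For $s=0$, the ideal $A$ is $0$ or $\KK$. Let $s\ge1$ and $X=X_s$. For a thin set $G\subset\Sigma_X$, write
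\[
A_G=A(G,G_{s+1},\dots,G_d)\subset S_{s-1}.
\]
For a monomial $w\in S_{s-1}$, put $Z_w=\{g\in\Sigma_X:x^gw\in A\}$. By \eqref{eqA}, we have $Z_w\in\cL$. Our hypothesis implies that of Lemma~\ref{L-fibre}, so $A_w=\langle Z_w\rangle$.

If $w$ divides $w'$, then $Z_w\subset Z_{w'}$. So every representation $\Phi$ of $\cL$ defines a multigraded $S_{s-1}$-module
\[
\widehat\Phi=\bigoplus_w\Phi(Z_w)\,w,
\]
in which the variables act through these inclusions. The functor $\Phi\mapsto\widehat\Phi$ is exact, and $\widehat{P_G}=A_G$ for thin $G\in\cL$.

As a $\KK[X]$-module, $A$ is the direct sum of the $A_ww$. Hence the $S_{s-1}$-module $L_q=\Tor_q^{\KK[X]}(A,\KK)$ equals $\widehat{\Phi_q}$, and it has degree $k+q$ in the variables of $X$. View the Koszul complex of $A$ as a double complex, with the variables of $X$ in one direction and those of $S_{s-1}$ in the other. Then $\Tor_i^{S_s}(A,\KK)$ has a filtration by subquotients of the spaces
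\[
\Tor_{i-q}^{S_{s-1}}(L_q,\KK),\qquad 0\le q\le i.
\]
It suffices to show that the $q$th space has degree at most $k(s-1)+i-q$ in the variables of $S_{s-1}$.

For $q=0$, we have $L_0=\bigoplus_{g\in\Sigma_X}A_{\{g\}}$. Passing from $A$ to $A_{\{g\}}$ does not change $\ell$, so the induction hypothesis gives the bound.

For $q\ge1$, Lemma~\ref{L-thin} shows that $L_q$ has a finite resolution by direct sums of ideals $A_G$ with $G$ thin. The maps in this resolution preserve degrees. So $\Tor_{i-q}(L_q,\KK)$ is filtered by subquotients of direct sums of spaces $\Tor_j(A_G,\KK)$ with $j\le i-q$. Passing from $A$ to $A_G$ raises $\ell$ by at most one, while $j\le i-1$. Thus the induction hypothesis applies, and these spaces have degree at most $k(s-1)+j\le k(s-1)+i-q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Condition $(C_p)$ implies $(C_1)$, so $J^k$ is generated in degree $kd$. Hence $\Tor_i(J^k,\KK)$ vanishes in degrees less than $kd+i$. Now apply Lemma~\ref{L-induction} with $s=d$ and $\ell=0$.
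\end{proof}

The results stated in the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that $S/I(\cH)$ satisfies $(S_p)$. By Remark~\ref{R-hom}(a), $J$ is linear for $p-1$ steps, and in particular $\cH$ is unmixed. Lemma~\ref{L-unmixed} gives a perfect matching satisfying $(C_1)$. By Lemma~\ref{L-nec}, every obstructed pair has order greater than $p$. So $(C_p)$ holds, by Lemma~\ref{L-obs}.

Conversely, $(C_p)$ implies $(S_p)$ by Theorem~\ref{T-main} with $k=1$ and Remark~\ref{R-hom}(a). The assertions about powers are those of Theorem~\ref{T-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv) are clear, and (i)$\Rightarrow$(iii) is the theorem of Eagon and Reiner. Theorem~\ref{T3} with $p=r$ gives (iv)$\Rightarrow$(v)$\Rightarrow$(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
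By Remark~\ref{R-hom}(a) and Theorem~\ref{T3} with $p=2$, conditions (iii), (iv) and (v) are equivalent and imply (ii). Clearly (ii) implies (i).

Assume (i). Let $u$ be the monomial of a minimal cover $C$. Each vertex of $C$ is the only vertex of $C$ in some edge, so $u^k$ is a minimal generator of $J^k$. Since $J^k$ is generated in one degree, $\cH$ is unmixed. Lemma~\ref{L-unmixed} gives a perfect matching satisfying $(C_1)$. By Lemma~\ref{L-nec}, there is no obstructed pair of order two. Hence $(C_2)$ holds, by Lemma~\ref{L-obs}.
\end{proof}

The proof of Theorem~\ref{T3} shows that it is enough to test $(C_p)$ on any one largest family of pairwise disjoint edges. We close with three examples that mark the limits of the theorems.

\begin{exmp}\label{E-sharp}
For $n\ge3$, the hypergraph $\cK_n$ has rank $n$ and satisfies $(C_{n-1})$. By Lemma~\ref{L-nec}, $J(\cK_n)$ has no linear resolution. By Theorem~\ref{T3}, $J(\cK_n)^k$ has a linear resolution for every $k\ge2$. So $(S_r)$ cannot be weakened to $(S_{r-1})$ in Theorem~\ref{T1}. Also, the equivalence of ``some power'' and ``every power'' in \cite[Theorem 1.2]{BKK} does not extend to balanced hypergraphs.
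\end{exmp}

In the next two examples, indices are taken modulo $4$. For $Y\subset\{1,2,3,4\}$, we put
\[
m_Y=\prod_{j\in Y}y_j\prod_{j\notin Y}z_j,\qquad\text{and}\qquad m=\prod_{j=1}^4x_jy_jz_j.
\]

\begin{exmp}\label{E-cwl}
There is a balanced hypergraph whose cover ideal has linear quotients, while its square is not componentwise linear.

Let $\cH$ have the edges $E_j=\{x_j,x_{j+1},y_j\}$ and $\{y_j,z_j\}$ for $1\le j\le4$, and the edge $\{y_1,y_3\}$. No edge $\{y_j,z_j\}$ lies on a special cycle. Among the other five edges, any two that meet lie on opposite sides of the partition into $\{E_1,E_3\}$ and the rest. So $\cH$ is balanced.

The minimal generators of $J$ are the monomials $m_Yu$, where $Y$ meets $\{1,3\}$ and $u$ is a minimal generator of $J_Y=\bigcap_{j\notin Y}(x_j,x_{j+1})$. By Lemma~\ref{L-BKK}, each such $J_Y$ has linear quotients. List the sets $Y$ by decreasing size, and use a linear quotients order for each $Y$. For $j\notin Y$, the monomial $y_jm_Yu$ is a multiple of an earlier generator. Every earlier generator belonging to a different set is divisible by some $y_j$ with $j\notin Y$. Hence $J$ has linear quotients.

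If a product $m_Yu\cdot m_{Y'}u'$ divides $m$, then $Y'$ is the complement of $Y$, and so $uu'$ covers the $4$-cycle on the $x_j$. The choices $Y=\{1,2\}$ and $Y=\{2,3\}$ allow $uu'=x_2x_4$ and $uu'=x_1x_3$. Therefore
\[
\bigl((J^2)_{\langle10\rangle}\bigr)_{\le m}=(x_1x_3,\,x_2x_4)\prod_jy_jz_j.
\]
This ideal has a nonlinear first syzygy. By Remark~\ref{R-hom}(c), $J^2$ is not componentwise linear.
\end{exmp}

\begin{exmp}\label{E-ntf}
There is a squarefree monomial ideal with a linear resolution, whose ordinary and symbolic powers agree, and whose square has no linear resolution.

Let $I$ be generated by the monomials $x_im_Y$ with $\{i-1,i\}\subset Y$. Listing the sets $Y$ by decreasing size gives linear quotients, as above. So $I$ has a linear resolution. We again have $(I^2)_{\le m}=(x_1x_3,x_2x_4)\prod_jy_jz_j$, so $I^2$ has no linear resolution.

Let $x^ay^bz^c$ lie in the $k$th symbolic power of $I$. Then every set of variables that meets all the generators has total exponent at least $k$ in this monomial. In particular, $b_j+c_j\ge k$. Consider the maximum of $|g|$ over integer vectors $g$ with $0\le g\le a$ and $g_j+g_{j+1}\le b_j$ for all $j$. The constraint matrix is totally unimodular. By duality, this maximum equals the least total exponent of a set that contains one of $x_i,y_{i-1},y_i$ for each $i$. Such a set meets all the generators, so there is a feasible $g$ with $|g|=k$.

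Now form $k$ generators, using $x_i$ in $g_i$ of them. For each $j$, use $y_j$ in $\min\{k,b_j\}$ of them, including all those that contain $x_j$ or $x_{j+1}$. Use $z_j$ in the others. The product of these generators divides $x^ay^bz^c$, which therefore lies in $I^k$.
\end{exmp}

Two questions remain open. The bound $r-1$ in Theorem~\ref{T2} is best possible for $r\le3$, but we do not know whether it can be replaced by $2$ in general. We also do not know whether the ideals in Theorem~\ref{T1} always have linear quotients.

\end{document}
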